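\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\tH}{\tilde H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[2D Navier-Stokes equations with anisotropic viscosity]
{A direct proof of well-posedness for the deterministic and stochastic
2D Navier-Stokes equations with anisotropic viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without compactness arguments, of the theorem of Liang,
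Zhang and Zhu that the 2D Navier-Stokes equations with horizontal viscosity are
globally well-posed in $\tH^{0,1}$. Only the convection term is regularized, and
the estimate that gives uniqueness also shows that the approximate solutions form
a Cauchy sequence. In the stochastic case this produces the probabilistically
strong solution directly, under weaker assumptions. An example shows that the
remaining bound on the Lipschitz constant of the noise is sharp up to the
endpoint, even for the existence of martingale solutions.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and pressure $p$ of an incompressible fluid of viscosity
$\nu>0$ are governed by
\[
(NS_\nu)\qquad \pa_tu+u\cdot\na u-\nu\Delta u=-\na p,\qquad \dive u=0,\qquad
u|_{t=0}=u_0.
\]
The theory of global finite energy solutions goes back to Leray \cite{Le}, and
in two dimensions such solutions are unique. In models of the ocean and the
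atmosphere the vertical viscosity lies far below the horizontal one \cite{Pe},
so one asks what is left of this theory when it vanishes. For three dimensions,
see \cite{CDGG}.

This paper concerns the two-dimensional problem on $D=\R^2$ or
$D=\T^2=(\R/2\pi\mathbb Z)^2$, in its deterministic form
\begin{equation}\label{det}
\pa_tu+u\cdot\na u-\pa_1^2u=-\na p,\qquad \dive u=0,\qquad u|_{t=0}=u_0,
\end{equation}
and in its stochastic form, driven by an $\ell^2$-cylindrical Wiener process $W$,
\begin{equation}\label{sto}
du+(u\cdot\na u-\pa_1^2u)\,dt=\sigma(t,u)\,dW-\na p\,dt,\qquad \dive u=0,\qquad
u|_{t=0}=u_0.
\end{equation}

Liang, Zhang and Zhu \cite{LZZ} proved global well-posedness of \eqref{det}, and
of \eqref{sto} on $\T^2$, when $u_0,\pa_2u_0\in L^2$. (Everything said here
about \cite{LZZ} refers to the arXiv version of September 2018.) For \eqref{det}
they use the classical Navier-Stokes theory, a vanishing vertical viscosity and
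the Aubin-Lions lemma. For \eqref{sto} they prove that Galerkin approximations
are tight in a non-metrizable space, by means of fourth moments and Kolmogorov's
criterion. They then apply the Jakubowski-Skorokhod theorem, identify the limit
as a martingale solution, and conclude by the martingale representation and
Yamada-Watanabe theorems. Since then, Chen and Zhu \cite{CZ} have obtained large
deviations for these solutions, Cao and Guo \cite{CG} have treated a channel,
Demmel and Wiedemann \cite{DW} have proved the energy equality and weak-strong
uniqueness, and Rahman \cite{Ra} has extended the martingale approach to an MHD
system. We know of no earlier proof for \eqref{sto} that avoids this approach.

Our proof uses none of the tools just listed. We replace $u\cdot\na u$ by a
bounded Lipschitz map, and leave the viscosity, the noise and the initial datum
unchanged. The new equation is solved by the contraction principle. It differs
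from the old one by a single error term, of order $n^{-1/2}$, so the uniqueness
estimate shows that its solutions are Cauchy. All bounds on the nonlinearity come
from one product inequality, and all limits are taken on the original
probability space.

The ingredients have the following sources. Lemmas \ref{cancel} and
\ref{stable} are in substance the two nonlinear estimates of \cite{LZZ}, which we
reprove in a few lines each; the form of the second is also used in \cite{CZ}.
Trading a vertical derivative for a horizontal one by incompressibility is the
device of \cite{CDGG}. Lemma \ref{product} is the anisotropic form of
Ladyzhenskaya's inequality, cf.\ \cite{CW}. Combining boundedness in a strong norm
with the Cauchy property in a weak one is classical \cite[Chapter 3]{MB}. For
Cauchy arguments in stochastic equations, see \cite{Kr,GZ,LLT}. Lemma
\ref{gronwall} is a known type of stochastic Gronwall inequality \cite{Ge,AV},
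and its exponential weight is of the kind used in \cite{LZZ}.

Section 2 fixes the notation. Section 3 contains the estimates of the nonlinear
term and treats \eqref{det}. Section 4 applies the same estimates to \eqref{sto}.

\smallskip
\textbf{Main result for the deterministic equation}: Theorem \ref{thm1} is
\cite[Theorem 3.1]{LZZ}, on both domains and with bounds uniform in time.

\smallskip
\textbf{Main results for the stochastic equation}: Let $K_2,\tilde K_2,L_2$ be
the coefficients of the $\pa_1$-terms in the growth and Lipschitz bounds for
$\sigma$ (Definition \ref{condC}). In \cite{LZZ} the unique strong solution is
obtained on $\T^2$ for $K_2<\frac2{11}$, $\tilde K_2<\frac25$, $L_2<\frac25$ and
data with four moments. Theorems \ref{thm2} and \ref{thm3} give it on both domains
for $K_2,\tilde K_2,L_2<2$ and data with two moments, and its law is a martingale
solution.

One intermediate statement of \cite{LZZ} has to be corrected.
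Theorem 4.1 there asserts that martingale solutions exist whatever the value of
$L_2$. Theorem \ref{thm4} below shows that this is false for every $L_2>2$. The
endpoint $L_2=2$ is not decided here. The counterexample occupies Section
\ref{counter} and plays no part in the proof of well-posedness.

\section{Preliminaries}

\subsection{Function spaces on $\R^2$ and $\T^2$}
We write $\|\cdot\|=\|\cdot\|_{0,0}$ and $(\cdot,\cdot)=(\cdot,\cdot)_{0,0}$ for
the norm and inner product of $L^2(D)=H^{0,0}$. The Hilbert spaces $H^{1,0}$,
$H^{0,1}$, $H^{1,1}$ are defined by
\[
\|u\|_{1,0}^2=\|u\|^2+\|\pa_1u\|^2,\quad
\|u\|_{0,1}^2=\|u\|^2+\|\pa_2u\|^2,\quad
\|u\|_{1,1}^2=\|u\|_{0,1}^2+\|\pa_1u\|_{0,1}^2,
\]
and the seminorm of $\dot H^{1,1}$ is $\|\pa_1u\|_{0,1}$. The divergence free
fields $u=(u^1,u^2)$ in $L^2$, $H^1$, $H^{i,j}$ form the spaces $H$, $V$,
$\tH^{i,j}$. Thus $V\subset H\subset V'\subset H^{-1}$ and
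$\|u\|_V\le\|u\|_{1,1}$. Constants denoted by $C$ may change from line to line;
they depend on the index $n$ only when written $C_n$.

\begin{lem}\label{product}
For scalar or vector valued $f\in H^{0,1}$ and $g\in H^{1,0}$,
\begin{equation}\label{prod}
\bigl\||f|\,|g|\bigr\|\le3\bigl(\|f\|\,\|f\|_{0,1}\,\|g\|\,\|g\|_{1,0}\bigr)^{1/2}
\le3\|f\|_{0,1}\|g\|_{1,0}.
\end{equation}
\end{lem}

\begin{proof}
On $\R$ or $\T$ one has
$\sup|\phi|^2\le\int(|\phi|^2+2|\phi||\phi'|)\le3\|\phi\|_{L^2}\|\phi\|_{H^1}$.
Apply this and the Cauchy-Schwarz inequality to each factor on the right of
\[
\int_D|f|^2|g|^2dx\le\int\sup_{x_2}|f|^2\,dx_1\int\sup_{x_1}|g|^2\,dx_2.\qedhere
\]
\end{proof}

\subsection{Further notations and definitions}
For $u,v,l\in V$ let $b(u,v,l)=\int_D(u\cdot\na v)\cdot l\,dx$, so that
$b(u,v,l)=-b(u,l,v)$. Define $B(u),F(u)\in V'$ by
\[
\la B(u),l\ra=b(u,u,l)=-(u\otimes u,\na l),\qquad F(u)=\pa_1^2u-B(u).
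\]
Since $|u\otimes u-v\otimes v|\le(|u|+|v|)|u-v|$, Lemma \ref{product} gives
\begin{equation}\label{cont}
\|B(u)-B(v)\|_{V'}\le\|u\otimes u-v\otimes v\|
\le3(\|u\|_{0,1}+\|v\|_{0,1})\bigl(\|u-v\|\,\|u-v\|_{1,0}\bigr)^{1/2}.
\end{equation}

Let $\mathbf P$ be the Leray projection and $J_n$, $n\ge1$, the Fourier
projection on $\{|\xi|\le n\}$. Our substitute for $B$ is
\[
B_n(u)=\theta_n(u)^2\,\mathbf PJ_n(J_nu\cdot\na J_nu),\qquad
\theta_n(u)=\frac n{\max(n,\|u\|)}.
\]
The bilinear map $(u,v)\mapsto\mathbf PJ_n(J_nu\cdot\na J_nv)$ is bounded from
$H\times H$ to $\tH^{0,1}$, and $u\mapsto\theta_n(u)u$ is the nearest point
projection on a ball of $H$. Hence \emph{$B_n:H\to\tH^{0,1}$ is bounded and
Lipschitz}.

Convergence will take place in the Banach space $\mathcal E_T$, and bounds will
be measured by $N_T$, where
\[
\mathcal E_T=C([0,T];H)\cap L^2(0,T;\tH^{1,0}),\qquad
N_T(u)=\sup_{t\le T}\|u(t)\|_{0,1}^2+\int_0^T\|\pa_1u\|_{0,1}^2\,dt.
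\]
Note that $\int_0^T\|u\|_{1,1}^2dt\le(1+T)N_T(u)$. Since $N_T(u)=\sup_kN_T(J_ku)$,
the map $N_T:\mathcal E_T\to[0,\infty]$ is lower semicontinuous.

We use two standard linear facts; see \cite[Chapter III, Lemma 1.2]{Te} for the
first, while the second follows by Fourier transform.
\begin{itemize}
\item[(D1)] If $w\in L^2(0,T;V)$ and $\pa_tw\in L^2(0,T;V')$, then
$w\in C([0,T];H)$ and $\frac d{dt}\|w\|^2=2\la\pa_tw,w\ra$.
\item[(D2)] If $u_0\in\tH^{0,1}$ and $f\in L^2(0,T;\tH^{0,1})$, the solution of
$\pa_tu=\pa_1^2u+f$, $u(0)=u_0$, lies in
$C([0,T];\tH^{0,1})\cap L^2(0,T;\tH^{1,1})$, and
$\frac d{dt}\|u\|_{0,i}^2+2\|\pa_1u\|_{0,i}^2=2(f,u)_{0,i}$ for $i=0,1$.
\end{itemize}

\begin{defi}[Weak solution]\label{weak}
A global weak solution of \eqref{det} is a field
$u\in L^\infty(\R^+;\tH^{0,1})\cap L^2(\R^+;\dot H^{1,1})$ such that, for $t>0$
and divergence free $\varphi\in C_0^\infty([0,\infty)\times D)$,
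\[
(u(t),\varphi(t))=(u_0,\varphi(0))
+\int_0^t\bigl\{(u,\pa_s\varphi)+\la F(u),\varphi\ra\bigr\}\,ds.
\]
\end{defi}

In this class $F(u)\in L^2_{\rm loc}([0,\infty);V')$, by \eqref{cont} with $v=0$.
As the divergence free test fields are dense in $V$, the identity is equivalent
to $u(t)=u_0+\int_0^tF(u)\,ds$ in $V'$.

\section{The Deterministic Case}

\begin{thm}\label{thm1}
Let $D=\R^2$ or $\T^2$. For every $u_0\in\tH^{0,1}$ there is exactly one global
weak solution $u\in L^\infty(\R^+;\tH^{0,1})\cap L^2(\R^+;\dot H^{1,1})$ of
\eqref{det}.
\end{thm}

The next three lemmas serve for both \eqref{det} and \eqref{sto}. In them
$\delta\in(0,1]$ is arbitrary.

\begin{lem}\label{cancel}
For $u\in\tH^{1,1}$ we have $(B_n(u),u)=0$ and
\[
2|(B_n(u),u)_{0,1}|\le\delta\|\pa_1u\|_{0,1}^2+C_\delta\|\pa_1u\|^2\|u\|_{0,1}^2.
\]
\end{lem}

\begin{proof}
With $v=J_nu$ we have $(B_n(u),u)_{0,i}=\theta_n(u)^2(v\cdot\na v,v)_{0,i}$, which
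vanishes for $i=0$. Since $b(v,\pa_2v,\pa_2v)=0$ and
$\pa_2v\cdot\na v^1=\pa_2v^1\dive v=0$,
\[
(v\cdot\na v,v)_{0,1}=b(\pa_2v,v,\pa_2v)=\int_D(\pa_2v\cdot\na v^2)\,\pa_2v^2\,dx.
\]
From $\pa_2v^2=-\pa_1v^1$ we get $|\na v^2|=|\pa_1v|$, $\|\pa_2v^2\|\le\|\pa_1v\|$
and $\|\pa_2v^2\|_{1,0}\le\|\pa_1v\|_{0,1}$. By \eqref{prod} with $f=\pa_1v$ and
$g=\pa_2v^2$, the modulus of the integral is at most
$3\|\pa_2v\|\,\|\pa_1v\|\,\|\pa_1v\|_{0,1}$. As $J_n$ increases none of these
norms, Young's inequality finishes the proof.
\end{proof}

\begin{lem}\label{stable}
For $u,v\in\tH^{1,1}$ and $w=u-v$,
\[
2|\la B(u)-B(v),w\ra|\le\delta\|\pa_1w\|^2+C_\delta(1+\|v\|_{1,1}^2)\|w\|^2.
\]
\end{lem}

\begin{proof}
The left side equals $2|b(w,v,w)|\le2\|w\cdot\na v\|\,\|w\|$. Incompressibility
gives $\|w^2\|_{0,1}\le\|w\|_{1,0}$, so by \eqref{prod}
\[
\|w\cdot\na v\|\le3\|\pa_1v\|_{0,1}\|w^1\|_{1,0}+3\|w^2\|_{0,1}\|\pa_2v\|_{1,0}
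\le6\|v\|_{1,1}\|w\|_{1,0}.
\]
Now use Young's inequality.
\end{proof}

\begin{lem}\label{error}
For $u\in V$ we have $\|B(u)-B_n(u)\|_{V'}\le Cn^{-1/2}(1+\|u\|_{0,1}^2)\|u\|_V$.
\end{lem}

\begin{proof}
For $l\in V$,
\[
\la B(u)-B_n(u),l\ra=b(u,u,l-J_nl)+\la B(u)-B(J_nu),J_nl\ra
+(1-\theta_n(u)^2)\la B(J_nu),J_nl\ra.
\]
Every $g\in V$ satisfies $\|g-J_ng\|\,\|g-J_ng\|_{1,0}\le n^{-1}\|g\|_V^2$. Hence
the first term, by \eqref{prod} applied to $|u|\,|l-J_nl|$, and the second, by
\eqref{cont}, are bounded by $6n^{-1/2}\|u\|_{0,1}\|u\|_V\|l\|_V$. For the third,
use \eqref{cont} with $v=0$ and
$0\le1-\theta_n(u)^2\le\mathbf 1_{\{\|u\|>n\}}\le\|u\|/n$.
\end{proof}

We record how these lemmas will be combined. Let $u_n,u_m,u\in\mathcal E_T$ be
any paths with finite $N_T$. Put $w=u_n-u_m$, $r_n=B(u_n)-B_n(u_n)$ and
$f_{nm}=2\|r_n-r_m\|_{V'}\|w\|_V$. By Lemmas \ref{stable} and \ref{error},
\begin{gather}
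2|\la B_n(u_n)-B_m(u_m),w\ra|\le\delta\|\pa_1w\|^2
+C_\delta(1+\|u_m\|_{1,1}^2)\|w\|^2+f_{nm},\label{diff}\\
\int_0^Tf_{nm}\,dt\le C_T\bigl(n^{-1/2}+m^{-1/2}\bigr)
\bigl(1+N_T(u_n)+N_T(u_m)\bigr)^2.\label{small}
\end{gather}
By Lemma \ref{error} and \eqref{cont},
\begin{equation}\label{limit}
\|B_n(u_n)-B(u)\|_{L^2(0,T;V')}\le
C_T\bigl(n^{-1/2}+\|u_n-u\|_{\mathcal E_T}\bigr)\bigl(1+N_T(u_n)+N_T(u)\bigr)^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) \emph{Existence.} Since $B_n$ is Lipschitz on $\tH^{0,1}$, Picard iteration
gives $u_n\in C([0,\infty);\tH^{0,1})$ with
\[
u_n(t)=e^{t\pa_1^2}u_0-\int_0^te^{(t-s)\pa_1^2}B_n(u_n(s))\,ds.
\]
By (D2) and Lemma \ref{cancel} with $\delta=1$,
\[
2\int_0^\infty\|\pa_1u_n\|^2dt\le\|u_0\|^2,\qquad
\frac d{dt}\|u_n\|_{0,1}^2+\|\pa_1u_n\|_{0,1}^2\le C\|\pa_1u_n\|^2\|u_n\|_{0,1}^2.
\]
Gronwall's lemma yields, for all $n$ and $T$,
\begin{equation}\label{bound}
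N_T(u_n)\le2\|u_0\|_{0,1}^2e^{C\|u_0\|^2}.
\end{equation}
The difference $w=u_n-u_m$ vanishes at $t=0$, and by \eqref{diff}
\[
\frac d{dt}\|w\|^2+\|\pa_1w\|^2\le C(1+\|u_m\|_{1,1}^2)\|w\|^2+f_{nm}.
\]
By \eqref{small}, \eqref{bound} and Gronwall's lemma, $(u_n)$ is Cauchy in every
$\mathcal E_T$. Its limit $u$ obeys \eqref{bound} for all $T$ by lower
semicontinuity, so it has the required regularity on $\R^+$. By \eqref{limit} we
may let $n\to\infty$ in $u_n(t)=u_0+\int_0^t(\pa_1^2u_n-B_n(u_n))\,ds$, and $u$ is
a weak solution.

(2) \emph{Uniqueness.} If $u,v$ are weak solutions and $w=u-v$, then (D1) and
Lemma \ref{stable} give $\frac d{dt}\|w\|^2\le C(1+\|v\|_{1,1}^2)\|w\|^2$. As
$w(0)=0$, it follows that $w=0$.
\end{proof}

\section{The Stochastic Case}

\subsection{Preliminaries and notations}
Fix an arbitrary $T>0$. A stochastic basis $(\Omega,\mathcal F,\mathcal F_t,\PP)$
is assumed to satisfy the usual conditions and to carry an $\ell^2$-cylindrical
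$(\mathcal F_t)$-Wiener process $W$ and an $\mathcal F_0$-measurable datum $u_0$.
The space of Hilbert-Schmidt operators from $\ell^2$ to $\tH^{0,i}$ is denoted by
$L^2(\ell^2,\tH^{0,i})$, and its norm again by $\|\cdot\|_{0,i}$.

\begin{defi}[Condition (C)]\label{condC}
The map $\sigma:[0,T]\times\tH^{1,1}\to L^2(\ell^2,\tH^{0,1})$ is Borel
measurable, and with nonnegative constants, for all $t,u,v$,
\begin{align*}
\|\sigma(t,u)\|^2&\le K_0+K_1\|u\|^2+K_2\|\pa_1u\|^2,\\
\|\sigma(t,u)\|_{0,1}^2&\le\tilde K_0+\tilde K_1\|u\|_{0,1}^2
+\tilde K_2\|\pa_1u\|_{0,1}^2,\\
\|\sigma(t,u)-\sigma(t,v)\|^2&\le L_1\|u-v\|^2+L_2\|\pa_1(u-v)\|^2.
\end{align*}
\end{defi}

The corresponding condition in \cite{LZZ} contains two more requirements, which
we do not need:
\begin{equation}\label{extra}
\sigma\text{ is a Borel map into }L^2(\ell^2,\tH^{1,1}),\qquad
\|\sigma(t,u)\|_{L^2(\ell^2,H^{-1})}^2\le K_0'+K_1'\|u\|^2.
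\end{equation}

\begin{defi}[Probabilistically weak and strong solutions]
A weak solution of \eqref{sto} is an adapted process $u$ on some stochastic
basis, with paths a.s.\ in $L^\infty(0,T;\tH^{0,1})\cap L^2(0,T;\tH^{1,1})$, such
that a.s.
\begin{equation}\label{eq}
u(t)=u_0+\int_0^tF(u)\,ds+\int_0^t\sigma(s,u)\,dW\quad\text{in }V',\qquad 0\le t\le T.
\end{equation}
It is a strong solution if it is adapted to the augmented filtration generated
by $u_0$ and $W$.
\end{defi}

By separability, \eqref{eq} may equally be tested against one smooth divergence
free field at a time. For paths in the above class, $\|F(u)\|_{H^{-1}}^2$ and
$\|\sigma(t,u)\|^2$ are integrable in time by \eqref{cont} and (C). So the
integrability requirements listed in \cite{LZZ} hold automatically, here and in
the next definition.

\begin{defi}[Martingale solution]
A martingale solution of \eqref{sto} is a probability measure on
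$C([0,T];H^{-1})$ under which the canonical process $u$ has these properties.
\begin{itemize}
\item[(M1)] $u(0)$ has the law of $u_0$, and a.s.\
$u\in L^\infty(0,T;\tH^{0,1})\cap L^2(0,T;\tH^{1,1})$.
\item[(M2)] For divergence free $l\in C_0^1(D)$, the process
$M_l(t)=\la u(t),l\ra-\int_0^t\la F(u),l\ra\,ds$ is a continuous square integrable
martingale in the canonical filtration, with quadratic variation
$\int_0^t\|\sigma^*(s,u)l\|_{\ell^2}^2ds$.
\item[(M3)] $\E\bigl(\sup_{t\le T}\|u\|^2+\int_0^T\|u\|_{1,0}^2dt\bigr)
\le C_T(1+\E\|u_0\|^2)$.
\end{itemize}
\end{defi}

From the theory of stochastic evolution equations we take only the analogues of
(D1) and (D2). In both, $f$ and $g$ are progressively measurable.
\begin{itemize}
\item[(S1)] (It\^o's formula, \cite[Chapter I]{KR}.) Let
$w(t)=\int_0^tf\,ds+\int_0^tg\,dW$, where a.s.\ $w\in L^2(0,T;V)$,
$f\in L^2(0,T;V')$ and $g\in L^2(0,T;L^2(\ell^2,H))$. Then a.s.\
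$w\in C([0,T];H)$ and $d\|w\|^2=(2\la f,w\ra+\|g\|^2)\,dt+2(w,g\,dW)$.
\item[(S2)] (The linear equation, \cite[Theorems 4.2.4 and 4.2.5]{LR} for the
pairs $\tH^{1,i}\subset\tH^{0,i}$.) Let $u_0,f$ take values in $\tH^{0,1}$ and $g$
in $L^2(\ell^2,\tH^{0,1})$, with
$\E\|u_0\|_{0,1}^2+\E\int_0^T(\|f\|_{0,1}^2+\|g\|_{0,1}^2)dt<\infty$. Then
$du=(\pa_1^2u+f)\,dt+g\,dW$, $u(0)=u_0$, has a unique adapted solution that is
continuous in $\tH^{0,1}$ with $\E N_T(u)<\infty$. For $i=0,1$,
\[
d\|u\|_{0,i}^2+2\|\pa_1u\|_{0,i}^2\,dt
=\bigl(2(f,u)_{0,i}+\|g\|_{0,i}^2\bigr)dt+2(u,g\,dW)_{0,i},
\]
and the last term is the differential of a martingale.
\end{itemize}

\subsection{Main theorems in the stochastic case}

\begin{thm}[Existence]\label{thm2}
Let $D=\R^2$ or $\T^2$, let $u_0\in L^2(\Omega;\tH^{0,1})$, and let {\rm(C)} hold
with $K_2,\tilde K_2,L_2<2$. Then \eqref{sto} has a strong solution on the given
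stochastic basis. Its paths are continuous in $H$, and its law is a martingale
solution.
\end{thm}

\begin{thm}[Pathwise uniqueness]\label{thm3}
Let $D=\R^2$ or $\T^2$, and let {\rm(C)} hold with $L_2<2$. Two weak solutions on
the same stochastic basis, with the same $u_0$ and $W$, are indistinguishable.
\end{thm}

\begin{Remark}
If the hypotheses hold for every $T$, then by uniqueness the solutions on the
intervals $[0,T]$ fit together to a solution on $[0,\infty)$.
\end{Remark}

\begin{thm}[A bound on $L_2$ is necessary]\label{thm4}
Let $D=\T^2$ and $L>2$. There are a nonrandom $u_0\in\tH^{1,1}$ and a coefficient
$\sigma$ satisfying \eqref{extra} and {\rm(C)} with $K_2=\tilde K_2=0$, $L_2=L$,
such that \eqref{sto} has no martingale solution on any interval $[0,T]$.
\end{thm}

In the next two subsections the hypotheses of Theorem \ref{thm2} are in force.
We take for $(\mathcal F_t)$ the augmented filtration generated by $u_0$ and $W$,
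and fix $\delta\in(0,1)$ with $K_2,\tilde K_2,L_2\le2-2\delta$. Constants may now
depend on $T$ and on the constants in (C).

\subsection{Approximate solutions}

\begin{lem}\label{approx}
For each $n$ there is an adapted process $u_n$, continuous in $\tH^{0,1}$ with
$\E N_T(u_n)<\infty$, such that
\begin{equation}\label{eqn}
du_n=\bigl(\pa_1^2u_n-B_n(u_n)\bigr)dt+\sigma(t,u_n)\,dW,\qquad u_n(0)=u_0.
\end{equation}
\end{lem}

\begin{proof}
For $\lambda>0$ and $i=0,1$ put
\[
\tn v_i^2=\E\int_0^Te^{-(\lambda+1)t}
\bigl(\lambda\|v\|_{0,i}^2+2\|\pa_1v\|_{0,i}^2\bigr)dt.
\]
Since $2(f,u)_{0,i}\le\|f\|_{0,i}^2+\|u\|_{0,i}^2$, the solution in (S2) satisfies
\[
\tn u_i^2\le\E\|u_0\|_{0,i}^2
+\E\int_0^Te^{-(\lambda+1)t}\bigl(\|f\|_{0,i}^2+\|g\|_{0,i}^2\bigr)dt.
\]
For progressively measurable $\tH^{1,1}$-valued $v$ with $\tn v_1<\infty$, let
$\Gamma v$ be this solution with $f=-B_n(v)$ and $g=\sigma(t,v)$. Choose
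$\lambda$ with $(1-\delta)\lambda>\tilde K_1+L_1+\operatorname{Lip}(B_n)^2$. Then
(C) and the boundedness of $B_n$ give
\[
\tn{\Gamma v}_1^2\le C_n+(1-\delta)\tn v_1^2,\qquad
\tn{\Gamma v-\Gamma v'}_0^2\le(1-\delta)\tn{v-v'}_0^2,
\]
where $C_n$ depends also on $\E\|u_0\|_{0,1}^2$. So $\Gamma$ maps the ball
$\{\tn v_1^2\le C_n/\delta\}$ into itself and is a contraction for $\tn\cdot_0$.
By Fatou's lemma the ball is complete for $\tn\cdot_0$. Take $u_n=\Gamma v$, where
$v$ is the fixed point.
\end{proof}

\subsection{The energy estimates}

\begin{lem}\label{energy}
$\E\bigl(\sup_{t\le T}\|u_n\|^2+\int_0^T\|u_n\|_{1,0}^2\,dt\bigr)\le C(1+\E\|u_0\|^2)$.
\end{lem}

\begin{proof}
Let $M=2\int_0^\cdot(u_n,\sigma(s,u_n)dW)$. By (S2), (C) and $(B_n(u_n),u_n)=0$,
\begin{equation}\label{en}
\|u_n(t)\|^2+2\delta\int_0^t\|\pa_1u_n\|^2ds
\le\|u_0\|^2+\int_0^t(K_0+K_1\|u_n\|^2)\,ds+M(t).
\end{equation}
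Take expectations and use Gronwall's lemma. This bounds
$\E\int_0^T\|u_n\|_{1,0}^2dt$, and hence $\E\int_0^T\|\sigma(t,u_n)\|^2dt$, by
$C(1+\E\|u_0\|^2)$. Now take the supremum in \eqref{en} and use the
Burkholder-Davis-Gundy inequality in the form
\[
\E\sup_{t\le T}|M|\le\frac12\E\sup_{t\le T}\|u_n\|^2
+C\,\E\int_0^T\|\sigma(t,u_n)\|^2dt.\qedhere
\]
\end{proof}

The remaining estimates are needed only in probability, and all follow from one
lemma.

\begin{lem}\label{gronwall}
Let $y,z,a,f\ge0$ be progressively measurable with integrable paths, let $y$ be
continuous, and let $M$ be a continuous local martingale with $M(0)=0$. Suppose
that
\[
y(t)+\int_0^tz\,ds\le y(0)+\int_0^t(ay+f)\,ds+M(t),\qquad 0\le t\le T.
\]
Put $Y=\sup_{t\le T}\bigl(y(t)+\int_0^tz\,ds\bigr)$, $A=\int_0^Ta\,dt$ and
$\Phi=y(0)+\int_0^Tf\,dt$. Then for all $\lambda,R,\rho>0$,
\begin{equation}\label{tail}
\PP(Y>\lambda)\le e^R\rho/\lambda+\PP(A>R)+\PP(\Phi\ge\rho).
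\end{equation}
In particular, for a family of such processes with $A$ bounded in probability,
$Y$ is bounded in probability if $\Phi$ is, and $Y\to0$ in probability if
$\Phi\to0$ in probability.
\end{lem}

\begin{proof}
Let $Z(t)$ be the right side of the assumed inequality,
$\alpha(t)=\int_0^ta\,ds$ and $\tilde M(t)=\int_0^te^{-\alpha}dM$. Since
$0\le y\le Z$, the product rule gives $0\le e^{-\alpha}Z\le\Phi+\tilde M$. So on
the event $\{Y>\lambda,\ A\le R,\ \Phi<\rho\}$ the process $\rho+\tilde M$ stays
positive and at some time exceeds $e^{-R}\lambda$. Stopped at its first zero,
this process is a nonnegative supermartingale starting from $\rho$. By the
maximal inequality the event has probability at most $e^R\rho/\lambda$, which is
\eqref{tail}. For the last assertions choose first $R$ and then $\rho$.
\end{proof}

\begin{lem}\label{vertical}
The sequence $N_T(u_n)$ is bounded in probability.
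\end{lem}

\begin{proof}
By (S2), (C) and Lemma \ref{cancel}, with a martingale $M$,
\[
d\|u_n\|_{0,1}^2+\delta\|\pa_1u_n\|_{0,1}^2\,dt
\le\bigl(C(1+\|\pa_1u_n\|^2)\|u_n\|_{0,1}^2+\tilde K_0\bigr)dt+dM.
\]
Apply Lemma \ref{gronwall}. Here $\Phi=\|u_0\|_{0,1}^2+\tilde K_0T$, and
$A=C\int_0^T(1+\|\pa_1u_n\|^2)dt$ is bounded in probability by Lemma \ref{energy}.
\end{proof}

\subsection{Passage to the limit and proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
The difference $w=u_n-u_m$ vanishes at $t=0$. By (S2), (C) and \eqref{diff}, with
a martingale $M$,
\[
d\|w\|^2+\delta\|\pa_1w\|^2dt
\le\bigl(C(1+\|u_m\|_{1,1}^2)\|w\|^2+f_{nm}\bigr)dt+dM.
\]
By Lemma \ref{vertical} and \eqref{small}, $\int_0^T\|u_m\|_{1,1}^2dt$ is bounded
in probability and $\int_0^Tf_{nm}\,dt\to0$ in probability as $n,m\to\infty$.
Lemma \ref{gronwall} shows that $(u_n)$ is Cauchy in probability in
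$\mathcal E_T$. Let $u$ be its limit, which is adapted. Along an a.s.\ convergent
subsequence, lower semicontinuity and Fatou's lemma give
\[
\PP(N_T(u)>R)\le\sup_n\PP(N_T(u_n)>R).
\]
Hence $N_T(u)<\infty$ a.s. By \eqref{limit} and the Lipschitz bound in (C),
\[
\int_0^T\bigl(\|B_n(u_n)-B(u)\|_{V'}^2+\|\sigma(t,u_n)-\sigma(t,u)\|^2\bigr)dt\to0
\quad\text{in probability}.
\]
So each term of the integrated equation \eqref{eqn} converges in probability in
$C([0,T];V')$, and \eqref{eq} holds. By the choice of the filtration, $u$ is a
strong solution.

The law of $u$ satisfies (M1), and (M3) follows from Lemma \ref{energy} and
Fatou's lemma. By \eqref{eq}, $M_l(t)=(u_0,l)+\int_0^t(l,\sigma(s,u)dW)$, which is
square integrable by (C) and (M3). Thus $M_l$ and
$M_l^2-\int_0^\cdot\|\sigma^*(s,u)l\|_{\ell^2}^2ds$ are martingales. Their values
at time $t$ are functions of $u|_{[0,t]}$, so they remain martingales in the
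filtration of $u$. This is (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $u,v$ be the two solutions and $w=u-v$. By (S1), (C) and Lemma \ref{stable}
with $\delta=1-L_2/2$, there is a continuous local martingale $M$ with
\[
d\|w\|^2\le C(1+\|v\|_{1,1}^2)\|w\|^2dt+dM.
\]
Lemma \ref{gronwall} applies with $\Phi=0$. Letting $\rho\to0$ and then
$R\to\infty$ in \eqref{tail}, we get $\sup_{t\le T}\|w\|=0$ a.s.
\end{proof}

\subsection{A counterexample for $L_2>2$}\label{counter}
On a Fourier mode of a shear flow, a noise proportional to $\pa_1u$ acts on the
amplitude like a negative viscosity. We use this classical observation to reduce
\eqref{sto} to an infinite system of ordinary differential equations. The decay
$z$ of the lowest mode acts as a clock. For every large $j$, the $j$th mode stops
the clock before it reaches $2^{1-j}$, so the clock cannot start. But as long as
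it has not started, nothing stops it. This logical pattern is Benardete's
paradox of the gods \cite{Be}.

\begin{proof}[Proof of Theorem \ref{thm4}]
Choose $\eta\in(0,1)$ with $2(1+4\eta)^2\le L$. For $j\ge0$ put $k_j=16^j$ and
$\varepsilon_j=\eta\,32^{-j}$.

(1) \emph{A map on sequences.} For a nonnegative $a=(a_j)_{j\ge0}\in\ell^2$ let
$z=(\eta-a_0)^+$ and, recursively for $j\ge1$,
\[
c_j=a_j\wedge\varepsilon_j,\qquad y_j=(a_j-\varepsilon_j)^+\wedge1,\qquad
\tau_j=\eta\sum_{1\le i<j}g_i,\qquad g_j=(y_j-\tau_j)^+.
\]
Define $h=h(a)$ by
\[
h_0=a_0\wedge\bigl(\eta\sup_{j\ge1}y_j\bigr),\qquad
h_j=c_j+g_j+c_j(z-2^{-j})^+\quad(j\ge1).
\]
Then $0\le h_j\le(1+\eta)a_j$. Since $\tau_{j+1}\le\max(\tau_j,y_j)$, all
$\tau_j\le1$, and so $\sum g_j\le1/\eta$. Only finitely many $g_j$ are nonzero,
because $y_j\to0$ while $\tau_j\ge\eta g_i$ for $j>i$. As $h_0\le\eta$ and
$h_j\le2\varepsilon_j+g_j$, we obtain
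\begin{equation}\label{hbound}
\sup_a\|h(a)\|_{\ell^2}<\infty,\qquad \sum_jk_j^2h_j(a)^2<\infty\ \text{ for each }a.
\end{equation}

We claim that $h$ is $(1+4\eta)$-Lipschitz in $\ell^2$. Write $[\,\cdot\,]$ for
the difference of the values at two sequences; in this paragraph norms and inner
products are those of $\ell^2$. From $(s^+-t^+)^2\le(s^+-t^+)(s-t)$ we get
\[
\|[g]\|^2\le([g],[y])-\eta\sum_{i<j}[g_i][g_j]
\le\|[g]\|\,\|[y]\|+\frac\eta2\|[g]\|^2,
\]
so $\|[g]\|\le(1+\eta)\|[y]\|$. If $[c_j]\ne0$, then $g_j=y_j=0$ at the sequence
with the smaller $c_j$. Thus $0\le[c_j][g_j]\le[c_j][y_j]$ for all $j\ge1$, and
therefore $\|[c+g]\|\le(1+\eta)\|[c+y]\|$. Moreover $|[c_j+y_j]|\le|[a_j]|$, since
$c_j+y_j=a_j\wedge(1+\varepsilon_j)$. The claim now follows from
\[
|[h_0]|\le|[a_0]|+\eta\|[a]\|,\qquad
|[h_j]|\le|[c_j+g_j]|+\eta|[a_j]|+\varepsilon_j|[a_0]|\quad(j\ge1).
\]

(2) \emph{The data.} Let $\pi_j$ be the orthogonal projection of $H$ on the plane
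$E_j$ spanned by $(0,\cos k_jx_1)$ and $(0,\sin k_jx_1)$. For $u\in\tH^{1,1}$ write
$\pa_1\pi_ju=a_j(u)\omega_j(u)$, where $a_j(u)=k_j\|\pi_ju\|$ and $\omega_j(u)$ is
a unit vector of $E_j$. Set
\[
G(u)=\sqrt2\sum_{j\ge0}h_j(a(u))\,\omega_j(u),\qquad
\sigma(t,u)\xi=\xi_1G(u)\quad(\xi\in\ell^2).
\]
This is well defined, as $h_j=0$ when $a_j=0$. For unit vectors one has
$\|r\omega-r'\omega'\|^2=(r-r')^2+rr'\|\omega-\omega'\|^2$. The Lipschitz bound
for $h$ and the inequality $h_j\le(1+\eta)a_j$ therefore give
\[
\|G(u)-G(v)\|^2\le2(1+4\eta)^2\sum_j\|\pa_1\pi_j(u-v)\|^2\le L\|\pa_1(u-v)\|^2.
\]
By \eqref{hbound}, $\|G(u)\|_{0,1}=\|G(u)\|$ is bounded. Also the series
converges in $\tH^{1,1}$ for each $u$ and has continuous terms, so $G$ is a Borel
map into $\tH^{1,1}$. Thus $\sigma$ has the stated properties. Take
$u_0=\sum_j\varepsilon_jk_j^{-1}e_j$ with unit vectors $e_j\in E_j$, so that
$a_j(u_0)=\varepsilon_j$.

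(3) \emph{Reduction to ordinary differential equations.} Suppose that a
martingale solution exists on $[0,T]$. Let $\pi=\sum_j\pi_j$ and $w=u-\pi u$. If
$\pi l=0$, then $M_l$ has zero quadratic variation and is constant. Hence a.s.\
$\pa_tw=\pa_1^2w-(1-\pi)B(u)$ in $V'$, with $w(0)=0$. The field $\pi u$ has the
form $(0,\psi(x_1))$, so $B(\pi u)=0$ and
$\la(1-\pi)B(u),w\ra=\la B(u)-B(\pi u),w\ra$. By (D1), Lemma \ref{stable} and
Gronwall's lemma, $w=0$. Consequently $B(u)=0$.

By (M2) and polarization, $\pi_ju$ is then a continuous semimartingale in the
plane $E_j$, with drift $-k_j^2\pi_ju$ and covariance $\pi_jG(u)\otimes\pi_jG(u)$.
Since $\pa_1\pi_ju\perp\pi_ju$, we have $(G(u),\pi_ju)=0$, and the martingale part
of $\|\pi_ju\|^2$ vanishes. It\^o's formula shows that $a_j(t)=k_j\|\pi_ju(t)\|$
a.s.\ satisfies
\[
(a_j^2)'=2k_j^2\bigl(h_j(a)^2-a_j^2\bigr)\quad\text{for a.e. }t,\qquad
a_j(0)=\varepsilon_j.
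\]
In particular each $a_j$ is positive and Lipschitz on $[0,T]$, and
$a_j'=k_j^2(h_j^2-a_j^2)/a_j$ a.e.

(4) \emph{This system has no solution.} Statements about derivatives are meant
for a.e.\ $t$. As $0\le h_0\le a_0$ and $a_0(0)=\eta$, we have
\[
z=\eta-a_0,\qquad z(0)=0,\qquad 0\le z'\le1,\qquad
z'=0\ \text{ whenever some }y_j=1.
\]
Let $j\ge1$. Then $a_j'\ge0$ whenever $a_j\le\varepsilon_j$, so
$a_j\ge\varepsilon_j$ throughout. Also $a_j'\le0$ whenever $z\le2^{-j}$, so
$y_j=0$ as long as $z\le2^{-j}$.

Assume that $z(T)>0$. Choose $j$ with $2^{1-j}\le z(T)$ and $\eta2^j>1$, and let
$t_*>0$ be the first time at which $z=2^{1-j}$. On $[0,t_*]$ we have $y_i=0$ for
$1\le i<j$, hence $g_j=y_j$. Wherever $y_j<1$ in this interval,
$h_j=a_j+\varepsilon_j(z-2^{-j})^+$, and therefore
\[
y_j'=a_j'\ge2k_j^2\varepsilon_j(z-2^{-j})^+\ge\phi'\ge0,\qquad
\phi:=k_j^2\varepsilon_j\bigl((z-2^{-j})^+\bigr)^2.
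\]
Thus $y_j\ge1\wedge\phi$ on $[0,t_*]$. But $\phi(t_*)=\eta2^j>1$. So $y_j=1$, and
$z$ is constant, on an interval ending at $t_*$. This contradicts the choice of
$t_*$.

Hence $z\equiv0$. Then all $y_j$ vanish, so $h_0=0$ and $z'=a_0=\eta>0$, again a
contradiction.
\end{proof}

\begin{Remark}
The step that fails in the proof of \cite[Theorem 4.1]{LZZ} is the
identification of the quadratic variation. The Lipschitz condition is used there
to pass to the limit in $\sigma$. That requires strong convergence of the
horizontal derivatives, and only weak convergence is available. The result of
\cite{LZZ} on strong solutions assumes $L_2<\frac25$ and is contained in Theorems
\ref{thm2} and \ref{thm3}.
\end{Remark}

\end{document}
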